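\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\def\E{{\mathbb E}}
\def\Tr{\operatorname{Tr}}
\def\rk{\operatorname{rank}}
\def\EW{\mathrm{EW}}
\def\Op{O_{\mathbb P}}
\def\op{o_{\mathbb P}}
\newcommand{\wick}[1]{{:}#1{:}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Reflected entropy of random tensor networks]{Answer to a question of C. Akers, T. Faulkner, S. Lin and P. Rath on the reflected entropy of random tensor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The reflected entropy of a bipartite state $\rho$ is the entropy of the squared singular values of $(\rho^{1/2})^\mu$, where $\mu$ is the entry permutation known as the mixing map. For random tensor networks of large bond dimension, Akers, Faulkner, Lin and Rath expressed its R\'enyi versions of integer index $n\ge2$ through triway cuts, under two uniqueness assumptions. They left open the non-integer indices and the von Neumann entropy, which Dutta and Faulkner predicted to be twice the entanglement wedge cross-section. We prove the triway cut formula for every real $n>1$ and every network, and the Dutta--Faulkner formula whenever the wedge is unique, both with errors bounded in probability. For networks with several wedges we find the limit of the normalized von Neumann reflected entropy: it is an explicit average of minimal cuts, indexed by closed walks in the lattice of wedges.
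\end{abstract}
\maketitle

\section{Introduction}

Several quantities in Quantum Information Theory are read from a matrix after its entries have been permuted. One such permutation is the mixing map, or realignment, $\mu:(a,b,a',b')\mapsto(a,a',b,b')$. Its action on Wishart matrices is studied in \cite{AN}, on Gaussian matrices in \cite{Pg}, on Haar unitaries in \cite{MPS} and on their powers in \cite{P}. It also enters the definition of the \emph{reflected entropy} $S_R$ of Dutta and Faulkner \cite{DF}, where it is applied to the square root of a density matrix. For holographic states, \cite{DF} proposes the formula $S_R=2\EW$, with $\EW$ the minimal cross-section of the entanglement wedge.

Random tensor networks \cite{H+} are a standard model in which such a proposal becomes a mathematical statement. Akers, Faulkner, Lin and Rath analyzed one tensor in \cite{I} and two tensors in \cite{II} by replica methods. For a general graph, they proved in \cite[Theorem 1]{III} that the R\'enyi reflected entropy $S_R^{(n)}$ is given to leading order by a minimal triway cut. Their theorem requires that $n\geq2$ be an integer and that both the wedge and the triway cut be unique. Their formula makes sense for real $n>1$ and tends to $2\EW$ as $n\to1$, but they point out that they have not established it away from the integers. The question is therefore whether the formula holds for all real $n>1$, and whether $S_R=2\EW$.

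We answer both parts affirmatively. The triway cut formula holds with no uniqueness assumption (Theorem \ref{thm:renyi}), and $S_R=2\EW$ holds whenever the wedge is unique (Theorem \ref{thm:unique}). When there are several wedges, as already happens for a square grid, letting $n\to1$ can give the wrong value of $S_R$. Theorem \ref{thm:general} gives the right one for every graph. The graph is fixed throughout, and indices $n<1$ are treated only near $1$ and for a unique wedge.

The strategy comes from Popa's work \cite{P}. There, a moment of entry-permuted powers is written as a sum over pairings, each summand is bounded by counting free indices, and the summands that survive are shown to pair whole blocks of factors with each other. We carry out these steps for the powers of the density matrix of a network. Our pairings are partial, so that the summands are matrices and not numbers. Each of them can then be estimated in every Schatten norm, and this replaces analytic continuation.

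Other ingredients are also borrowed. The expansion over permutations attached to vertices is from \cite{H+}, and the structure of the family of minimal cuts is from \cite{PQ}. The spectrum of the density matrix itself, in the presence of several minimal cuts, is studied in \cite{Has,CLPWW,FLN,HN}. The picture of its square root as a superposition of glued networks is due to \cite{I,II}, where it is worked out for one and two tensors and discussed heuristically for other networks. Our Fock space is a variant of the partially commutative one of \cite{BS}; related matrix models appear in \cite{CC}.

Section 2 recalls the Wick calculus and defines the model. The first part of Section 3 bounds the summands, and the second part describes those that do not vanish in the limit. Section 4 contains the three theorems. Section 5 evaluates the formulas for two families of graphs.

\section{Background and notation}

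\subsection{Review of the Wick calculus}\label{sec:wick}
Let $(T_v)$ be independent arrays of independent standard complex Gaussian variables. An \emph{expression} $F$ is a multilinear map, with values in a finite-dimensional normed space, each of whose $k$ arguments (\emph{slots}) is filled with some $T_v$ or $\overline{T_v}$. A \emph{contraction} $\pi$ is a set of disjoint pairs of slots, each pair consisting of a $T_v$ and a $\overline{T_v}$ with the same $v$. Replacing these pairs by their covariances gives an expression $F_\pi$ in the remaining slots. The Wick product $\wick F$ is the projection of $F$ on the $k$-th Wiener chaos. The \emph{decoupled} expression $F^\circ$ is obtained by using an independent copy of the array in each slot.

We use three standard facts; see \cite[Chapters 3--5]{J}. The constants depend only on $k$ and $p\geq1$.
\begin{itemize}
\item[(W1)] $F=\sum_\pi\wick{F_\pi}$. A product of Wick products has the same expansion, restricted to those $\pi$ that do not pair two slots of one factor. The expectation is the sum of the terms in which all slots are paired.
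\item[(W2)] $\E\|\wick F\|^p\le C_{k,p}\,\E\|F^\circ\|^p$ for every norm (decoupling, cf. \cite{Kw}).
\item[(W3)] $\E\|F\|^p\le C_{k,p}(\E\|F\|^2)^{p/2}$ for Gaussian polynomials of degree at most $k$ with values in a Hilbert space.
\end{itemize}
To see (W2), fill the $j$-th slot of $F^\circ$ from an independent family $T^{(j)}$ and put $T=k^{-1/2}\sum_jT^{(j)}$. Conditional expectation acts on a Wick product by projecting each factor. Thus $\E[F^\circ\mid T]=k^{-k/2}\wick F$, and Jensen's inequality applies.

A \emph{network} is an expression drawn as a graph. Its vertices are the slots. Each \emph{strand} $e$ carries an index taking $d_e$ values, and its two ends are either attached to slots or free. Closed loops without vertices are allowed, and each stands for a factor $d_e$. For a network,
\begin{equation}\label{count}
\E\|F^\circ\|_2^2=\prod_{\text{strands}}d_e\prod_{\text{loops}}d_e^{\,2}.
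\end{equation}
Contracting two slots deletes them and joins the corresponding ends of their strands. Each joining either merges two strands, which divides \eqref{count} by $d_e$, or closes a strand into a loop, which multiplies \eqref{count} by $d_e$.

\subsection{Notations}\label{sec:not}
Fix a finite graph, with multiple edges allowed, on the vertex set $V\sqcup\{A,B,C\}$. Each edge has an integer dimension
\[
d_e=(\kappa_e+o(1))N^{w_e},\qquad \kappa_e,w_e>0,\quad N\to\infty .
\]
For a set $F$ of edges put $d(F)=\prod_{e\in F}d_e$, $w(F)=\sum_{e\in F}w_e$ and $H_F=\bigotimes_{e\in F}\mathbb C^{d_e}$. Let $H_v$ be the space of the edges at a vertex $v$. Place an independent Gaussian tensor $T_v\in H_v$ at each $v\in V$ and contract along the edges. This gives a vector in $H_A\otimes H_B\otimes H_C$. Normalize it, and let $\rho_{AB}$ be its reduced density matrix on $H_A\otimes H_B$. Because of the normalization, Haar random unit vectors $T_v$ give the same model.

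We assume that no edge is a loop and that each $v\in V$ is connected by a path to $A$, $B$ or $C$, since loops and closed components do not affect the entropies. We also assume that no edge joins $A$ to $B$. Such an edge would only add $2\log d_e$ to every entropy below and $w_e$ to every cross-section.

We write $\|\cdot\|_p$ for the unnormalized Schatten norms and $\|\cdot\|$ for the operator norm. For a matrix $M$ on $H_A\otimes H_B$ let $[M^\mu]_{(a,a'),(b,b')}=[M]_{(a,b),(a',b')}$. Put $K=(\rho_{AB}^{1/2})^\mu$ and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $KK^*$, whose sum is $1$. The reflected entropies are
\[
S_R=S_R^{(1)}=-\sum_j\lambda_j\log\lambda_j,\qquad S_R^{(n)}=\frac1{1-n}\log\sum_j\lambda_j^n=\frac{2n}{1-n}\log\|K\|_{2n}.
\]
The symbol $\lesssim$ hides a constant that depends neither on $N$ nor on the matrices involved. We write $\Op(a_N)$, respectively $\op(a_N)$, for a random quantity whose ratio to $a_N$ is tight, respectively tends to $0$ in probability. For matrices these symbols refer to $\|\cdot\|_2$. The letter $\eta$ denotes a positive constant that may decrease from line to line.

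For $Q\subseteq V$, let $E(Q)$ be the set of edges with both ends in $Q\cup\{A,B\}$ and $\partial Q$ the set of edges with exactly one end there. Put
\[
\gamma=\min_Qw(\partial Q),\qquad\delta(Q)=w(\partial Q)-\gamma,
\]
and call $Q$ a \emph{wedge} if $\delta(Q)=0$. Let $w(S,S')$ be the weight of the edges between $S$ and $S'$. Checking edge by edge,
\begin{equation}\label{submod}
\delta(Q)+\delta(Q')=\delta(Q\cap Q')+\delta(Q\cup Q')+2w(Q\setminus Q',Q'\setminus Q).
\end{equation}
So the wedges form a lattice. Fix a maximal chain $P_0\subsetneq P_1\subsetneq\dots\subsetneq P_r$ of wedges. Then $P_0$ is the smallest wedge and $P_r$ is the largest.

The \emph{cross-section} $\EW(Q)$ is the least weight of a cut separating $A$ from $B$ in the graph induced on $Q\cup\{A,B\}$. It is nondecreasing in $Q$. For real $n>1$ put
\begin{equation}\label{tau}
\tau_n=\min_{Q\subseteq V}\Big(2\EW(Q)+\frac n{n-1}\,\delta(Q)\Big),\qquad\theta_n=\frac{n-1}{2n}\,\tau_n .
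\end{equation}
Thus $(n-1)\tau_n+n\gamma$ is the least cost of a partition of the vertices into three parts containing $A$, $B$ and $C$, where an edge between the first two parts costs $2(n-1)w_e$ and an edge leaving the third costs $nw_e$. This is the triway cut of \cite{III}.

For $Q\subseteq Q'$ define $X_{Q,Q'}:H_{\partial Q'}\to H_{\partial Q}$ by contracting the tensors of $Q'\setminus Q$, acting as the identity on $\partial Q\cap\partial Q'$, and dividing by $d(E(Q')\setminus E(Q))^{1/2}$. Then $X_{Q,Q'}X_{Q',Q''}=X_{Q,Q''}$ and $\E X_{Q,Q'}^*X_{Q,Q'}=1$. Put
\[
X_Q=X_{\emptyset,Q},\qquad Z_Q=\Big(\frac{d(\partial Q)}{d(\partial V)}\Big)^{1/2}X_{Q,V},\qquad\rho_Q=\frac{X_QX_Q^*}{d(\partial Q)},\qquad\rho=\rho_V .
\]
If the roles of $\{A,B\}$ and $C$ are exchanged and the tensors are conjugated, then $Z_Q^*$ becomes $X_{V\setminus Q}$. In particular $\E Z_QZ_Q^*=1$. We have $\rho_{AB}=\rho/\Tr\rho$ and
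\begin{equation}\label{factor}
\rho=\frac{X_QZ_QZ_Q^*X_Q^*}{d(\partial Q)},\qquad\E[\rho\mid T_v,\ v\in Q]=\rho_Q .
\end{equation}
By (W1), $\E\Tr\rho=1$ and $\E(\Tr\rho)^2=\sum_{S\subseteq V}d(\text{edges leaving }S)^{-1}$. Hence
\begin{equation}\label{trace}
\Tr\rho=1+\Op(N^{-\eta}).
\end{equation}
For the smallest wedge we abbreviate
\[
X=X_{P_0},\qquad y=Z_{P_0}Z_{P_0}^*,\qquad D=d(\partial P_0).
\]
Then $\rho=D^{-1}XyX^*$, with $X$ and $y$ independent.

Finally, for a permutation $\sigma\in S_m$ with $\#\sigma$ cycles let $|\sigma|=m-\#\sigma$, the least number of transpositions with product $\sigma$. If permutations $\sigma_v$ are attached to the vertices of a weighted graph, the triangle inequality gives
\begin{equation}\label{level}
\sum_{e=uv}w_e|\sigma_u^{-1}\sigma_v|\ \ge\ \sum_{e=uv}w_e\big||\sigma_u|-|\sigma_v|\big|=\sum_{j\ge1}w\big(\text{edges leaving }\{v:|\sigma_v|<j\}\big).
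\end{equation}

\section{Preliminary results}

\subsection{Bounds for the summands}

\begin{lemma}\label{lem:cut}
Consider a fixed graph, with dimensions as in Section \ref{sec:not}, that has three marked vertices $A,B,O$ and no loops except possibly at $A$ and $B$. Place a deterministic tensor $M$ at $O$ and independent Gaussian tensors at the unmarked vertices. Let $F$ be the contraction, viewed as a matrix with rows indexed by the edges at $A$ and columns by the edges at $B$. Let $c$ be the least weight of a cut separating $A$ from $B$ once $O$ is deleted. Then, for every real $n\ge1$,
\[
\E\|F\|_{2n}^{2n}\lesssim N^{-(n-1)c}\,\big(\E\|F\|_2^2\big)^n .
\]
\end{lemma}

\begin{proof}
Let $n$ be an integer and $E'$ the set of edges not at $O$. By (W1),
\[
\E\Tr(FF^*)^n=\sum_\sigma\langle M^{\otimes n},U_\sigma M^{\otimes n}\rangle\prod_{e=uv\in E'}d_e^{\,n-|\sigma_u^{-1}\sigma_v|}.
\]
Here $\sigma_v$ runs over $S_n$ for each unmarked $v$, $\sigma_B$ is the identity, $\sigma_A$ is an $n$-cycle, and $U_\sigma$ is a unitary that permutes tensor factors. In particular $\E\|F\|_2^2=\|M\|_2^2\,d(E')$. For $1\le j\le n-1$ the $j$-th set in \eqref{level} separates $A$ from $B$, so each summand obeys the stated bound. By H\"older's inequality $n\mapsto\E\|F\|_{2n}^{2n}$ is log-convex. The bound is log-affine in $n$, so it extends to real $n$.
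\end{proof}

Now let $P\subseteq V$, and for $e\in\partial P$ let $v(e)$ be its end in $P\cup\{A,B\}$. By (W1),
\begin{equation}\label{tensor}
\E(X_P^*X_P)^{\otimes m}=\sum_{\sigma\in S_m^P}\ \prod_{e=uv\in E(P)}d_e^{-|\sigma_u^{-1}\sigma_v|}\ \bigotimes_{e\in\partial P}U_e(\sigma_{v(e)}),
\end{equation}
where $\sigma_A=\sigma_B=\mathrm{id}$ and $U_e(\cdot)$ permutes the $m$ copies of $\mathbb C^{d_e}$. The value $\sigma_v=\mathrm{id}$ means that each $T_v$ is paired with the $\overline{T_v}$ of the same factor $X_P^*X_P$. For deterministic matrices $b_i$ on $H_{\partial P}$ we obtain a corresponding expansion
\[
\E\Tr(X_P^*X_Pb_1\cdots X_P^*X_Pb_m)=\sum_{\sigma\in S_m^P}\mathcal E(\sigma).
\]

\begin{lemma}\label{lem:term}
Let $Q_j=\{v\in P:|\sigma_v|<j\}$, and let $p_i\in[1,\infty]$ satisfy $\sum_i1/p_i=1$. Then
\[
|\mathcal E(\sigma)|\lesssim N^{-\sum_{j\ge1}(\delta(Q_j)-\delta(P))}\prod_{i=1}^m\|b_i\|_{p_i}.
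\]
\end{lemma}

\begin{proof}
The number $\mathcal E(\sigma)$ is the value, on the $\sigma$-term of \eqref{tensor}, of the linear functional $a_1\otimes\dots\otimes a_m\mapsto\Tr(a_1b_1\cdots a_mb_m)$. When the $a_i$ are unitary, this functional is at most $\prod\|b_i\|_{p_i}$ in modulus. The flip of $\mathbb C^d\otimes\mathbb C^d$ equals $d^{-1}\sum u\otimes u^*$, summed over the $d^2$ Weyl unitaries. Hence $U_e(\sigma_v)$ is $d_e^{|\sigma_v|}$ times an average of tensor products of unitaries, and
\[
|\mathcal E(\sigma)|\le\prod_{e=uv\in E(P)}d_e^{-|\sigma_u^{-1}\sigma_v|}\prod_{e\in\partial P}d_e^{|\sigma_{v(e)}|}\prod_i\|b_i\|_{p_i}.
\]
On the other hand,
\[
\delta(Q_j)-\delta(P)=w\big(E(P)\cap\partial Q_j\big)-w\big(\{e\in\partial P:|\sigma_{v(e)}|\ge j\}\big).
\]
Sum over $j$ and apply \eqref{level} to the graph induced on $P\cup\{A,B\}$.
\end{proof}

\begin{corollary}\label{cor:iso}
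${}$
\begin{enumerate}
\item[(i)] If $\delta(Q)\ge\delta(P)$ for all $Q\subseteq P$, then $\E\Tr(X_P^*X_P)^m\lesssim d(\partial P)$ for each $m$. Consequently $\|X_P\|=\Op(N^\varepsilon)$ for each $\varepsilon>0$.
\item[(ii)] $\E\Tr y^2\lesssim D$.
\item[(iii)] With probability tending to one, $\|X^*X-1\|\le N^{-\eta}$ and $\|Z_{P_r}Z_{P_r}^*-1\|\le N^{-\eta}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Lemma \ref{lem:term} with $b_i=1$, followed by Markov's inequality for large $m$. Part (ii) is (i) with the roles of $\{A,B\}$ and $C$ exchanged. By the same symmetry it suffices to prove the first bound in (iii), and we may assume $P_0\ne\emptyset$.

If an index is fixed by all the $\sigma_v$, then the $\sigma$-term of \eqref{tensor} is the identity in that position, tensored with the corresponding term for $m-1$. By inclusion and exclusion, $\E\Tr(X^*X-1)^m$ is therefore the sum of $\mathcal E(\sigma)$, with $b_i=1$, over those $\sigma$ that have no common fixed point. Since $\sigma_v$ moves at most $2|\sigma_v|$ points, such a $\sigma$ has $\max_v|\sigma_v|\ge m/(2|P_0|)$. At least this many of the sets $Q_j$ are proper subsets of $P_0$. With $\delta_0=\min_{Q\subsetneq P_0}\delta(Q)>0$ we get
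\[
\E\Tr(X^*X-1)^m\lesssim N^{\gamma-\delta_0m/(2|P_0|)}.
\]
Take $\eta=\delta_0/(4|P_0|)$ and apply Markov's inequality with $m$ large and even.
\end{proof}

The next lemma controls the mixing map on powers of $XX^*$, with arbitrary matrices inserted.

\begin{lemma}\label{lem:word}
Let $b_1,\dots,b_m$ be deterministic matrices on $H_{\partial P_0}$, and put
\[
W=(Xb_1X^*)(Xb_2X^*)\cdots(Xb_mX^*),\qquad\beta=\|b_1\|_2\|b_2\|\cdots\|b_m\|.
\]
\begin{enumerate}
\item[(i)] For every real $n>1$, $\ \E\|W^\mu\|_{2n}\lesssim\beta N^{-\theta_n}$.
\item[(ii)] If $m=1$, then $\E\|W-\wick W\|_2^2\lesssim\beta^2N^{-\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=\sum_\pi\wick{W_\pi}$ and fix $\pi$. Let $Q$ be the set of those $v\in P_0$ at which $\pi$ pairs the $j$-th $X^*$ with the $(j+1)$-th $X$ for all $1\le j<m$, and leaves the first $X$ and the last $X^*$ unpaired.

We first show that
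\begin{equation}\label{hs}
\E\|W_\pi^\circ\|_2^2\lesssim\beta^2N^{-\delta(Q)}.
\end{equation}
The left side is a single term in the expansion of $\E\Tr WW^*$. It is the term that uses $\pi$ inside $W$, uses the mirror image of $\pi$ inside $W^*$, and pairs each remaining slot with its own mirror image. By cyclicity, $\Tr WW^*$ has the form considered in Lemma \ref{lem:term}, with the $2m$ matrices $b_1,\dots,b_m,b_m^*,\dots,b_1^*$. For the term in question, $\sigma_v=\mathrm{id}$ exactly when $v\in Q$, so $Q_1=Q$. Apply the lemma with exponent $2$ for $b_1$ and $b_1^*$ and exponent $\infty$ for the others. Since $\delta\ge0$ and $\delta(P_0)=0$, this gives \eqref{hs}.

If $m=1$, then $Q=P_0$ only for the empty contraction. So (ii) follows from \eqref{hs} and (W2).

For (i), recall that $X=X_QX_{Q,P_0}$ and that the tensors of $Q$ in the first $X$ and the last $X^*$ are unpaired. Hence
\[
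W_\pi^\circ=X_Q'\,M\,(X_Q'')^*,
\]
where $X_Q'$ and $X_Q''$ are copies of $X_Q$, the matrix $M$ is a Gaussian polynomial of bounded degree, and the three are independent. Moreover $\E[\|W_\pi^\circ\|_2^2\mid M]=\|M\|_2^2$.

Condition on $M$ and apply Lemma \ref{lem:cut} to $(W_\pi^\circ)^\mu$, with $M$ at the vertex $O$. Deleting $O$ leaves two copies of the graph induced on $Q\cup\{A,B\}$, glued at $A$ and at $B$. Thus $c=2\EW(Q)$. By (W3), \eqref{hs} and \eqref{tau},
\[
\E\|(W_\pi^\circ)^\mu\|_{2n}^{2n}\lesssim N^{-2(n-1)\EW(Q)}\,\E\|M\|_2^{2n}\lesssim\beta^{2n}N^{-2(n-1)\EW(Q)-n\delta(Q)}\le\beta^{2n}N^{-2n\theta_n}.
\]
Apply (W2) and sum over the finitely many $\pi$.
\end{proof}

\subsection{The summands that survive in the limit}\label{sec:walks}
This part is needed only for graphs with several wedges. We call the sets $R_i=P_i\setminus P_{i-1}$, $1\le i\le r$, the \emph{blocks}. Two distinct blocks are \emph{adjacent} if an edge joins them. Put $E_i^-=\partial P_{i-1}\setminus\partial P_i$ and $E_i^+=\partial P_i\setminus\partial P_{i-1}$. These two sets partition the edges leaving $R_i$ and have equal weights, so both are nonempty. The following facts go back to \cite{PQ}.

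\begin{lemma}\label{lem:blocks}
${}$
\begin{enumerate}
\item[(i)] Every wedge is the union of $P_0$ and some blocks, and every block is connected.
\item[(ii)] If $i<j$ and $R_i,R_j$ are adjacent, then every wedge containing $R_j$ contains $R_i$.
\item[(iii)] If $Q$ and $Q'=Q\sqcup R_i$ are wedges, then $\partial Q\setminus\partial Q'=E_i^-$ and $\partial Q'\setminus\partial Q=E_i^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q$ is a wedge, then so is $(Q\cap P_i)\cup P_{i-1}$. By maximality of the chain, $Q\cap R_i$ is $\emptyset$ or $R_i$. If $R_i=S\sqcup S'$ with $w(S,S')=0$, then \eqref{submod} shows that $P_{i-1}\cup S$ is a wedge, so $S$ or $S'$ is empty. This proves (i). A wedge $Q$ violating (ii) would have $w(Q\setminus P_i,P_i\setminus Q)>0$, contrary to \eqref{submod}. By (ii), in the situation of (iii) a block $R_j$ adjacent to $R_i$ lies in $Q$ exactly when $j<i$, which gives (iii).
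\end{proof}

A word $\omega=i_k\cdots i_1$ in the letters $1,\dots,r$ determines sets $Q^0=P_0$ and $Q^t=Q^{t-1}\triangle R_{i_t}$. We call $\omega$ a \emph{walk} if all of these are wedges. Its endpoint is $Q(\omega)=Q^k$, and it is \emph{closed} if $Q(\omega)=P_0$. We identify words that differ by exchanges of consecutive letters whose blocks are distinct and not adjacent. Such an exchange takes walks to walks, because the change in $w(\partial Q)$ caused by moving a block depends only on the sides on which that block and its neighbours lie.

For wedges $Q$ and $Q'=Q\sqcup R_i$, put
\[
g_i=\big(d(\partial Q)/d(\partial Q')\big)^{1/4}X_{Q,Q'}.
\]
By Lemma \ref{lem:blocks}(iii), this is a fixed map $H_{E_i^+}\to H_{E_i^-}$ tensored with an identity. We attach $g_i$ to the step from $Q'$ to $Q$, and $g_i^*$ to the step from $Q$ to $Q'$. In both cases the operator $g$ of a step from $Q_{\rm old}$ to $Q_{\rm new}$ satisfies
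\[
\E g^*g=\vartheta_N^2,\qquad\vartheta_N=\big(d(\partial Q_{\rm new})/d(\partial Q_{\rm old})\big)^{1/4},
\]
and $\vartheta_N$ has a limit $\vartheta\in(0,\infty)$. Apply Corollary \ref{cor:iso}(i) to the graph on $R_i$ in which $E_i^-$ is attached to $A$ and $E_i^+$ to $C$. It gives
\begin{equation}\label{gnorm}
\|g\|=\Op(N^\varepsilon)\quad\text{for every }\varepsilon>0.
\end{equation}

For a walk $\omega$, let $G_\omega:H_{\partial P_0}\to H_{\partial Q(\omega)}$ be the product of the operators $g/\vartheta_N$ along its steps, and put
\[
Y_\omega=D^{-1/2}\,\wick{G_\omega}.
\]
Distinct blocks that are not adjacent act on disjoint sets of edges, so this respects our identification of words. We have $\E\|D^{-1/2}G_\omega^\circ\|_2^2=1$, and hence $Y_\omega=\Op(1)$.

The next lemma says that a block is either left unpaired or paired in its entirety with a single earlier block. It is the counterpart of the block pairing in \cite[Section 3.2]{P}.

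\begin{lemma}\label{lem:pair}
Suppose that $i\omega$ is a walk, and let $g$ and $\vartheta_N$ belong to its last step. Then
\[
gY_\omega=\vartheta_NY_{i\omega}+\vartheta_N^{-1}Y_{\omega'}+\Op(N^{-\eta}),
\]
where the second term is present exactly when $\omega$ can be written as $i\omega'$.
\end{lemma}

\begin{proof}
Let $Q=Q(\omega)$. Call an edge leaving $R_i$ \emph{incoming} if it lies in $\partial Q$, and \emph{outgoing} otherwise. Expand $\vartheta_N^{-1}gY_\omega$ by (W1). A term is specified by a set $S\subseteq R_i$ and, for each $v\in S$, a slot $\varphi(v)$ of $G_\omega$ paired with the slot $v$ of $g$. The term with $S=\emptyset$ is $Y_{i\omega}$, and its decoupled second moment is $1$. For the other terms we use \eqref{count}. The edges at $S$ change this moment by the following factors.
\begin{itemize}
\item An outgoing edge, or an edge from $S$ to $R_i\setminus S$, gives $d_e^{-1}$. Indeed, its strand in $g$ does not reach $G_\omega$, so the joining merges two strands.
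\item An edge $uv$ inside $S$ is joined twice, and the first joining merges two strands. It gives $1$ if $\varphi(u)$ and $\varphi(v)$ belong to the same step, and $d_e^{-2}$ otherwise.
\item An incoming edge at $v$ gives $d_e$ if its strand ends at $\varphi(v)$, and $d_e^{-1}$ otherwise.
\end{itemize}
The product of the largest possible factors is $d(\partial Q)/d(\partial(Q\triangle S))\lesssim N^{-\delta(Q\triangle S)}$. By Lemma \ref{lem:blocks}(i) and (W2), a term with $S\neq\emptyset$ is thus $\Op(N^{-\eta})$ unless $S=R_i$ and every factor takes its largest value.

In the remaining case all the $\varphi(v)$ belong to one step of $\omega$, since $R_i$ is connected, and all incoming strands run directly from that step to $g$. So no later step of $\omega$ moves $R_i$, or a block joined to $R_i$ by an incoming edge. By Lemma \ref{lem:blocks}(ii), a block joined to $R_i$ by an outgoing edge cannot move while $R_i$ stays on its present side. Hence the step in question is the last occurrence of $i$, and it commutes with all later letters. That is, $\omega=i\omega'$.

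Conversely, if $\omega=i\omega'$, then $G_\omega=\vartheta_Ng^*G_{\omega'}$. Pairing $\vartheta_N^{-1}g$ completely with this step gives $\E(gg^*)\,Y_{\omega'}=\vartheta_N^{-2}Y_{\omega'}$.
\end{proof}

Let $\mathcal F$ be the Hilbert space with an orthonormal basis $(e_\omega)$ indexed by the walks, and let $\Omega=e_\emptyset$. Define $\ell_ie_\omega=\vartheta e_{i\omega}$ if $i\omega$ is a walk, where $\vartheta$ belongs to the new step, and $\ell_ie_\omega=0$ otherwise. The map $\omega\mapsto i\omega$ is injective, so $\ell_i$ is bounded. If all $\kappa_e=1$, then all $\vartheta=1$. Put
\begin{equation}\label{weights}
s_i=\ell_i+\ell_i^*,\qquad\mathbf y=\frac{s_1\cdots s_r\,s_r\cdots s_1}{\|s_r\cdots s_1\Omega\|^2},\qquad p(\omega)=\big|\langle e_\omega,\mathbf y^{1/2}\Omega\rangle\big|^2 .
\end{equation}
The positive operator $\mathbf y$ preserves the span of the closed walks, and $\langle\Omega,\mathbf y\Omega\rangle=1$. So $p$ is a probability distribution on the closed walks.

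The matrix counterpart of $\mathbf y$ is
\[
y_0=\frac D{d(\partial P_r)}X_{P_0,P_r}X_{P_0,P_r}^*=\Big(\frac D{d(\partial P_r)}\Big)^{1/2}g_1\cdots g_r\,g_r^*\cdots g_1^* ,
\]
which has $\E y_0=1$. For a finite combination $\xi=\sum a_\omega e_\omega$ of walks with a common endpoint, write $Y(\xi)=\sum a_\omega Y_\omega$.

\begin{corollary}\label{cor:fock}
${}$
\begin{enumerate}
\item[(i)] If $\omega$ and $\chi$ have the same endpoint, then $\Tr Y_\omega^*Y_\chi=\langle e_\omega,e_\chi\rangle+\op(1)$.
\item[(ii)] For every real polynomial $f$,
\[
\big\|D^{-1/2}y_0^{1/2}-Y(f(\mathbf y)\Omega)\big\|_2=\big\|\mathbf y^{1/2}\Omega-f(\mathbf y)\Omega\big\|+\op(1).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Reversing a step inverts $\vartheta$. So Lemma \ref{lem:pair} gives $gY(\xi)=Y(s_i\xi)+\op(1)$.

We prove (i), for all $\chi$, by induction on the length of $\omega$. Let $\omega$ be empty. The case of empty $\chi$ is trivial. Otherwise we must show that $D^{-1/2}\Tr Y_\chi=\op(1)$. The trace joins two free ends for each $e\in\partial P_0$, and it closes a loop only if no step of $\chi$ acts on $e$. By \eqref{count}, the decoupled second moment is the product of $d_e^{-2}$ over the edges of $\partial P_0$ on which some step acts. The first step acts on at least one, and (W2) applies.

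For the induction step, let $\chi$ have the endpoint of $i\omega$. Since $g^*$ is the operator of the reversed step,
\[
\Tr Y(s_ie_\omega)^*Y_\chi=\Tr Y_\omega^*g^*Y_\chi+\op(1)=\Tr Y_\omega^*Y(s_ie_\chi)+\op(1)=\langle s_ie_\omega,e_\chi\rangle+\op(1).
\]
As $s_ie_\omega$ is $\vartheta e_{i\omega}$ plus a multiple of a shorter walk, (i) follows for $i\omega$.

The error in Lemma \ref{lem:pair} is polynomially small, so \eqref{gnorm} allows us to apply the lemma any fixed number of times. Since $\|s_r\cdots s_1\Omega\|^2=\lim(d(\partial P_r)/D)^{1/2}$, we obtain
\[
D^{-1/2}f(y_0)=f(y_0)Y_\emptyset=Y(f(\mathbf y)\Omega)+\op(1).
\]
By (i), the moments of the empirical eigenvalue distribution of $y_0$ converge in probability to those of the spectral measure of $\mathbf y$ at $\Omega$. That measure has compact support, so the convergence extends to continuous test functions of polynomial growth. Applying it to $(\sqrt x-f(x))^2$ gives (ii).
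\end{proof}

For a closed walk $\omega$, let $\Gamma_\omega$ be the graph of the network $XG_\omega X^*$. It consists of two copies of $P_0\cup\{A,B\}$ and one copy of a block for each step, glued in order along the cuts $\partial Q^t$. We identify the two copies of $A$, and also the two copies of $B$. Let $c(\omega)$ be the least weight of a cut separating $A$ from $B$ in $\Gamma_\omega$, and put
\[
\Phi_\omega=D^{-1/2}\,\wick{XG_\omega X^*}.
\]

\begin{lemma}\label{lem:flat}
For every closed walk, $\Phi_\omega=XY_\omega X^*+\op(1)$. Moreover,
\[
\E\|\Phi_\omega^\mu\|_1\lesssim N^{c(\omega)/2},\qquad\E\|\Phi_\omega^\mu\|_4^4\lesssim N^{-c(\omega)}.
\]
\end{lemma}

\begin{proof}
The matrices $X$ and $Y_\omega$ are independent, and Wick products factor over independent families. So the first claim is Lemma \ref{lem:word}(ii), applied conditionally with $b_1=Y_\omega$.

By (W2), it suffices to prove the two bounds for the decoupled network, whose squared Hilbert--Schmidt norm has mean $1$. After the mixing map, this network factors through the space of a minimal cut. Its rank is therefore $\lesssim N^{c(\omega)}$, and the first bound follows from the Cauchy--Schwarz inequality. The second is Lemma \ref{lem:cut} with $n=2$ and $O$ isolated.
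\end{proof}

\section{Main results}

All the entropies lie between $0$ and $2\log\dim H_A$. Hence each theorem below also gives the limit of the expected entropy divided by $\log N$, which is the quantity considered in \cite{III}.

\begin{theorem}\label{thm:renyi}
For every graph and every real $n>1$, with $\tau_n$ as in \eqref{tau},
\[
S_R^{(n)}=\tau_n\log N+\Op(1).
\]
\end{theorem}

\begin{proof}
Let $\Lambda=\|(\rho^{1/2})^\mu\|_{2n}$. By \eqref{trace}, we must show that $\Lambda=\Op(N^{-\theta_n})$ and $\Lambda^{-1}=\Op(N^{\theta_n})$.

For the first bound put $h=X^*X-1$, and let $\mathcal G$ be the event $\|h\|\le N^{-\eta}$ of Corollary \ref{cor:iso}(iii). For $t>0$ put $z_t=y(y+t)^{-1}$. Then $\|z_t\|\le1$ and $X^*Xy+t=(1+hz_t)(y+t)$. Hence, on $\mathcal G$,
\[
XyX^*(XyX^*+t)^{-1}=Xy(X^*Xy+t)^{-1}X^*=Xz_t(1+hz_t)^{-1}X^* .
\]
The formula $\sqrt x=\pi^{-1}\int_0^\infty x(x+t)^{-1}t^{-1/2}dt$ now gives
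\begin{equation}\label{sqrt}
\rho^{1/2}=\frac1{\pi\sqrt D}\int_0^\infty Xz_t(1+hz_t)^{-1}X^*\,\frac{dt}{\sqrt t}.
\end{equation}
Fix an integer $J\ge\theta_n/\eta$. On $\mathcal G$, for large $N$,
\[
\Big\|Xz_t(1+hz_t)^{-1}X^*-\sum_{j<J}(-1)^jXz_t(hz_t)^jX^*\Big\|_2\le3\|z_t\|_2N^{-\theta_n}.
\]
The same bound holds for this remainder in the norm $\|(\cdot)^\mu\|_{2n}$, which is at most $\|\cdot\|_2$.

Substitute $h=X^*X-1$ in the finite sum. It becomes a signed sum of boundedly many words as in Lemma \ref{lem:word}, in which every $b_i$ is a positive power of $z_t$. For each of them $\beta\le\|z_t\|_2\le\min(\sqrt D,\|y\|_2/t)$. Since $y$ is independent of $X$, Lemma \ref{lem:word}(i) and \eqref{sqrt} give
\[
\E[\mathbf 1_{\mathcal G}\Lambda\mid y]\lesssim\frac{N^{-\theta_n}}{\sqrt D}\int_0^\infty\|z_t\|_2\frac{dt}{\sqrt t}\le2N^{-\theta_n}\Big(1+\frac{\|y\|_2}{\sqrt D}\Big).
\]
By Corollary \ref{cor:iso}(ii), $\Lambda=\Op(N^{-\theta_n})$.

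For the second bound, let $Q$ attain the minimum in \eqref{tau}. Then
\[
\theta_n=\tfrac12\delta(Q)+\tfrac{n-1}n\EW(Q).
\]
Since $\EW$ is nondecreasing, $\delta(Q')\ge\delta(Q)$ for all $Q'\subseteq Q$. So $\|\rho_Q\|_2=\Op(d(\partial Q)^{-1/2})$ by Corollary \ref{cor:iso}(i). Cutting both $X_Q$ and $X_Q^*$ along a minimal cross-section shows that $\rk\rho_Q^\mu\lesssim N^{2\EW(Q)}$. The mixing map preserves the Hilbert--Schmidt inner product, so H\"older's inequality gives
\begin{equation}\label{test}
\Tr(\rho^{1/2}\rho_Q)\le\Lambda\,(\rk\rho_Q^\mu)^{\frac{n-1}{2n}}\|\rho_Q\|_2=\Lambda\cdot\Op\big(N^{\frac{n-1}n\EW(Q)}d(\partial Q)^{-1/2}\big).
\end{equation}

Let $\rho_Q^{-1}$ denote the inverse of $\rho_Q$ on its range. By \eqref{factor}, this range contains that of $\rho$, and $\E\Tr(\rho\rho_Q^{-1})=\E\rk\rho_Q\le d(\partial Q)$. The H\"older and Cauchy--Schwarz inequalities give
\[
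\frac{(\Tr\rho)^{5/2}}{(\Tr\rho^2)^{1/2}}\le(\Tr\rho^{3/4})^2=\big(\Tr\rho^{1/4}\rho_Q^{1/2}\rho_Q^{-1/2}\rho^{1/2}\big)^2\le\Tr(\rho^{1/2}\rho_Q)\Tr(\rho\rho_Q^{-1}).
\]
Also $\Tr\rho^2\le D^{-2}\|X\|^4\Tr y^2=\Op(D^{-1})$. Combining these facts with \eqref{trace} and \eqref{test}, we get
\[
\Lambda^{-1}=\Op\big(N^{\frac{n-1}n\EW(Q)}(d(\partial Q)/D)^{1/2}\big)=\Op(N^{\theta_n}).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:unique}
Suppose that there is only one wedge $P$. Then
\[
S_R=2\EW(P)\log N+\Op(1),
\]
and the same holds for $S_R^{(n)}$ for all $n$ in a neighbourhood of $1$. If, in addition, a unique bipartition of $P$ attains $\EW(P)$, and $\Sigma$ is the set of edges that it cuts, then
\[
S_R=2\log d(\Sigma)+\op(1).
\]
\end{theorem}

\begin{proof}
Since $\delta(Q)>0$ for $Q\ne P$, there is $n_+>1$ with $\tau_{n_+}=2\EW(P)$. As $S_R^{(n)}$ is nonincreasing in $n$, Theorem \ref{thm:renyi} gives the lower bound for all $n\le n_+$.

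Here $P=P_0=P_r$. By Corollary \ref{cor:iso}(iii), both $X^*X$ and $y$ are within $N^{-\eta}$ of the identity in operator norm, with probability tending to one. Write $X=U|X|$ with $U$ an isometry. Then $\rho^{1/2}=D^{-1/2}U(|X|y|X|)^{1/2}U^*$ and $XX^*=U|X|^2U^*$. Together with \eqref{trace} and Lemma \ref{lem:word}(ii), this gives
\begin{equation}\label{close}
K=D^{-1/2}(XX^*)^\mu+\Op(N^{-\eta})=F+\Op(N^{-\eta}),\qquad F=D^{-1/2}(\wick{XX^*})^\mu .
\end{equation}
Let $\Sigma$ be any minimal cross-section of $P$, and let $k=d(\Sigma)^2$. The Wick product only replaces each $T_v\otimes\overline{T_v}$ by its centered version, so $\rk F\le k$. Hence $\sum_{j>k}\lambda_j\le\|K-F\|_2^2$. For $0<n<1$, concavity gives
\[
\sum_j\lambda_j^n\le k^{1-n}+(\dim H_A)^{2(1-n)}\|K-F\|_2^{2n}.
\]
The last term is $\op(1)$ for some $n=n_-<1$. This proves the upper bound for all $n\ge n_-$.

Now suppose that the bipartition is unique. By (W1),
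\[
\E\|F\|_4^4=D^{-2}\sum_\sigma\ \prod_{e=uv\in E(P)}d_e^{-|\sigma_u^{-1}\sigma_v|}\prod_{e\in\partial P}d_e^{\#\sigma_{v(e)}},
\]
where $\sigma_A=(14)(23)$, $\sigma_B=(12)(34)$, and for $v\in P$ the permutation $\sigma_v\in S_4$ has no fixed point. The last product is thus at most $D^2$.

Apply \eqref{level} to the permutations $\sigma_A^{-1}\sigma_v$. Since $|\sigma_A^{-1}\sigma_B|=2$, we get $\sum_e w_e|\sigma_u^{-1}\sigma_v|\ge2\EW(P)$. Equality forces $\{v:\sigma_v=\sigma_A\}$ to be the $A$-side of the optimal bipartition, and by symmetry $\sigma_v=\sigma_B$ on the other side. This single term equals $1/k$, so $\E\,k\|F\|_4^4\to1$.

On the other hand, $k\|F\|_4^4\ge\|F\|_2^4=1+\op(1)$. Hence $k\|F\|_4^4=1+\op(1)$. The entropy of the squared singular values of $F/\|F\|_2$ lies between their R\'enyi entropy of index $2$ and $\log k$, so it is $\log k+\op(1)$. By Fannes' inequality \cite{F}, the entropies of two states in dimension $d$ at trace distance $\varepsilon$ differ by $O(\varepsilon\log(d/\varepsilon))$ for small $\varepsilon$. With \eqref{close}, this gives $S_R=\log k+\op(1)$.
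\end{proof}

We turn to the von Neumann entropy of an arbitrary network. Recall the weights $p(\omega)$ from \eqref{weights} and the minimal cuts $c(\omega)$ of the glued graphs $\Gamma_\omega$.

\begin{theorem}\label{thm:general}
For every graph,
\[
\frac{S_R}{\log N}\longrightarrow L:=\sum_{\omega\ \mathrm{closed}}p(\omega)\,c(\omega)\qquad\text{in probability.}
\]
More precisely, for every $t>0$ different from all the $c(\omega)$,
\begin{equation}\label{profile}
\sum_{j\le N^t}\lambda_j\longrightarrow\sum_{c(\omega)<t}p(\omega)\qquad\text{in probability.}
\end{equation}
\end{theorem}

\begin{proof}
Write $X=U|X|$. By Corollary \ref{cor:iso}(iii), $\|X-U\|=\op(1)$, and $U$ is an isometry with probability tending to one. The same corollary gives
\[
\|y-y_0\|_1\le\|Z_{P_r}Z_{P_r}^*-1\|\Tr y_0=\op(D).
\]
Hence $\|\rho-D^{-1}Uy_0U^*\|_1=\op(1)$. The Powers--St{\o}rmer inequality $\|a^{1/2}-b^{1/2}\|_2^2\le\|a-b\|_1$ for positive matrices \cite{PS} then yields
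\[
\rho^{1/2}=D^{-1/2}Xy_0^{1/2}X^*+\op(1).
\]

Put $\xi=\mathbf y^{1/2}\Omega$. Given $\varepsilon>0$, choose a real polynomial $f$ such that the finite combination $f(\mathbf y)\Omega=\sum a_\omega e_\omega$ is within $\varepsilon$ of $\xi$. Corollary \ref{cor:fock} and Lemma \ref{lem:flat} give
\begin{equation}\label{super}
\Big\|\rho^{1/2}-\sum_\omega a_\omega\Phi_\omega\Big\|_2\le\varepsilon+\op(1),\qquad\Tr\Phi_\omega^*\Phi_\chi=\langle e_\omega,e_\chi\rangle+\op(1).
\end{equation}

Let $k=\lfloor N^t\rfloor$, and let $\|M\|_{(k)}$ be the Euclidean norm of the $k$ largest singular values of $M$. This is a norm, and
\[
\|M\|_{(k)}\le k^{1/4}\|M\|_4,\qquad0\le\|M\|_2^2-\|M\|_{(k)}^2\le\|M\|_1^2/k.
\]
Split $\sum a_\omega\Phi_\omega^\mu=M_<+M_>$ according to whether $c(\omega)<t$ or $c(\omega)>t$. By Lemma \ref{lem:flat} and \eqref{super},
\[
\|M_>\|_{(k)}=\op(1),\qquad\|M_<\|_{(k)}^2=\|M_<\|_2^2+\op(1)=\sum_{c(\omega)<t}|a_\omega|^2+\op(1).
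\]
Therefore $\|K\|_{(k)}$ is within $2\varepsilon+\op(1)$ of $(\sum_{c(\omega)<t}p(\omega))^{1/2}$. This proves \eqref{profile}.

We have $\lambda_j\le1/j$. Using this, and the nonnegativity of the relative entropy of $(\lambda_j)$ with respect to the distribution proportional to $1/j$, we get
\[
0\le S_R-\sum_j\lambda_j\log j\le\log(1+2\log\dim H_A).
\]
Finally,
\[
\frac1{\log N}\sum_j\lambda_j\log j=\int_0^\infty\Big(1-\sum_{j\le N^t}\lambda_j\Big)dt .
\]
The integrand lies in $[0,1]$ and vanishes outside a fixed bounded interval. Since \eqref{profile} holds for all but countably many $t$, dominated convergence completes the proof.
\end{proof}

The limit always lies between the Dutta--Faulkner values of the smallest and the largest wedge.

\begin{corollary}\label{cor:between}
$2\EW(P_0)\le L\le2\EW(P_r)$.
\end{corollary}

\begin{proof}
Every $\Gamma_\omega$ contains two edge-disjoint copies of the graph induced on $P_0\cup\{A,B\}$. This gives the first inequality.

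For $v\in P_r$, let $k_v(\omega)$ be the number of copies of $v$ in $\Gamma_\omega$. Take a minimal cross-section $\Sigma$ of $P_r$, and for each $e\in\Sigma$ choose an end $u(e)\in P_r$. Placing all copies of each vertex on the side of that vertex gives $c(\omega)\le\sum_{e\in\Sigma}w_ek_{u(e)}(\omega)$. So it suffices to show that $\sum_\omega p(\omega)k_v(\omega)\le2$.

Let $q_{k,N}$ be the mean squared Hilbert--Schmidt norm of the projection of $\rho^{1/2}$ on the $k$-th chaos in the variable $T_v$. The matrix $\Phi_\omega$ lies in the chaos of order $k_v(\omega)$. The fourth moments of $\|\rho^{1/2}\|_2$ and $\|\Phi_\omega\|_2$ are bounded, so the first estimate in \eqref{super} also holds in $L^2$ and the second in $L^1$. Hence $q_{k,N}\to\sum_{k_v(\omega)=k}p(\omega)$.

Write $\rho=\Psi\Psi^*$ with $\Psi=d(\partial V)^{-1/2}X_V$. For $0<t<1$, define $\Psi'$ and $\rho'$ by replacing $T_v$ with $tT_v+\sqrt{1-t^2}\,T_v'$, where $T_v'$ is an independent copy. Mehler's formula and the inequality $\||a|-|b|\|_2^2\le2\|a-b\|_2^2$ of \cite{AY} give
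\[
2\sum_k(1-t^k)q_{k,N}=\E\|\rho^{1/2}-(\rho')^{1/2}\|_2^2\le2\,\E\|\Psi-\Psi'\|_2^2=4(1-t).
\]
Divide by $2(1-t)$, then let $N\to\infty$ and $t\to1$, using Fatou's lemma each time.
\end{proof}

\begin{remark}
By \eqref{tau}, $\tau_n=2\EW(P_0)$ for all $n>1$ close to $1$. Continuation in $n$ therefore predicts the lower end of the interval in Corollary \ref{cor:between}. In the examples below that prediction is $0$, while $L>0$.
\end{remark}

\section{Particular cases}

In this section all $\kappa_e=1$.

\subsection{Two wedges}
If $r=1$, then the walks are the words $1^j$, the operator $\ell_1$ is the unilateral shift, and $\mathbf y^{1/2}=|s_1|$. Identify $e_j$ with $\sqrt{2/\pi}\,\sin((j+1)\phi)$ in $L^2(0,\pi)$. Then $s_1$ is multiplication by $2\cos\phi$, so
\[
p(1^{2k})=\Big(\frac4\pi\int_0^\pi|\cos\phi|\sin\phi\,\sin((2k+1)\phi)\,d\phi\Big)^2=\frac{64}{\pi^2(2k-1)^2(2k+3)^2}.
\]

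\begin{corollary}
For every graph with exactly two wedges,
\[
L=\frac{64}{\pi^2}\sum_{k\ge0}\frac{c(1^{2k})}{(2k-1)^2(2k+3)^2}.
\]
\end{corollary}

The two-tensor model of \cite{II} at its transition is of this kind. It has $V=\{u,v\}$, edges $Au$ and $uC$ of weight $a$, edges $Bv$ and $vC$ of weight $b$, and an edge $uv$ of weight $x$. The graph $\Gamma_{1^{2k}}$ is a ladder with $2k$ rungs. One rail has both ends at $A$ and the other has both ends at $B$. A cut must either sever a rail twice or sever every rung, so $c(1^{2k})=2\min(kx,a,b)$. The terms $2kx$ are the contributions of the sectors found in \cite{II}, where $x$ is taken much smaller than $a$ and $b$. The corollary holds for all $a,b,x>0$.

\subsection{Square grids}
Take a grid with $r$ rows and $a+b$ columns, where $a,b\ge1$, and give every edge weight $1$. Attach the first $a$ vertices of the top row to $A$, the other $b$ to $B$, and the whole bottom row to $C$. A minimal cut severs each column once and no horizontal edge. So the wedges are the sets $P_i$ formed by the first $i$ rows, and the closed walks are the Dyck paths of height at most $r$.

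If $\omega$ has length $|\omega|$, then $\Gamma_\omega$ is a grid with $|\omega|$ rows, attached to $A$ and $B$ at both the top and the bottom. A cut that leaves some row entirely on one side has weight at least $2a$ or $2b$, and any other cut meets every row. All three bounds are attained, so $c(\omega)=\min(|\omega|,2a,2b)$.

\begin{corollary}
For the square grid, $S_R^{(n)}=\Op(1)$ for every $n>1$, while
\[
L=\sum_\omega p(\omega)\min(|\omega|,2a,2b).
\]
If $\min(a,b)=1$, then
\[
L=2-2\left(\frac{\Gamma\big(\frac{r+3}2\big)}{\Gamma\big(\frac32\big)\,\Gamma\big(\frac{r+4}2\big)}\right)^2 .
\]
\end{corollary}

\begin{proof}
The empty set is a wedge, so $\tau_n=0$. The first formula for $L$ is Theorem \ref{thm:general}. If $\min(a,b)=1$, it reads $L=2-2\langle\Omega,\mathbf y^{1/2}\Omega\rangle^2$.

The operator $\mathbf y$ is the same as for a single column, for which $y_0=GG^*$ with $G$ a product of $r$ independent normalized square Ginibre matrices. By the proof of Corollary \ref{cor:fock}, the spectral measure of $\mathbf y$ at $\Omega$ is therefore the Fuss--Catalan law. Its moment of real order $s\geq0$ is $\Gamma((r+1)s+1)/(\Gamma(s+1)\Gamma(rs+2))$, see \cite{PZ}. Take $s=1/2$.
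\end{proof}

For example, the $2\times2$ grid has $S_R/\log N\to7/8$, whereas $2\EW$ takes only the values $0$ and $2$ on its wedges.

\end{document}
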